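\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill\rule{0.1in}{0.1in}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\title{Ordered Incidence Graphs of Complex Line Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hironaka showed that the complement of a real line arrangement is, up to
homotopy, its boundary manifold with a copy of the incidence graph collapsed,
and that one ordering of the edges at each vertex of the graph determines this
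homotopy type. We remove the hypothesis that the arrangement be real. For any
complex line arrangement, six orderings at each vertex determine the homotopy
type of the complement and its description by the boundary manifold. For $n$
lines, $8\lceil\log_2 n\rceil$ orderings at each vertex determine the
arrangement up to ambient isotopy. If points on different lines are also
compared, then two orderings determine the isotopy class, and one does not.
\end{abstract}

\section{Introduction}

Let $\sL=L_1\cup\dots\cup L_n$ be an arrangement of lines in $\C^2$, not all
parallel, written in coordinates as
$$
L_j:\quad y=a_jx+b_j,\qquad a_j,b_j\in\C .
$$
Let $\sP$ be its set of intersection points, and let $x_p$ be the
$x$-coordinate of $p\in\sP$. The {\it incidence graph} $\Gamma_\sL$ has a
vertex $v_L$ for each line, a vertex $v_p$ for each $p\in\sP$, and an edge
between them when $p\in L$. We call two arrangements $\sL$ and $\sL'$
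{\it isotopic} if some homeomorphism of $\C^2$, isotopic to the identity,
carries each $L_j$ onto $L_j'$ and respects its orientation. In that case the
pairs $(\C^2,\sL)$ and $(\C^2,\sL')$ are homeomorphic.

The graph $\Gamma_\sL$ does not determine the fundamental group of the
complement $E_\sL=\C^2\setminus\sL$ \cite{Ryb}, even when the $a_j$ and $b_j$
are real \cite{AGV}. We ask how much has to be added to it. For real
arrangements Hironaka \cite{Hir} orders the edges at each $v_p$ by slope and
the edges at each $v_L$ by $x$-coordinate, and shows that this ordered graph
determines the homotopy type of $E_\sL$ (cf.\ \cite{Sal}, \cite{BZ}). For
complex arrangements the known descriptions use data of another kind: a braided
wiring diagram or the braid monodromy \cite{Arv}, \cite{CS}, \cite{Lib},
\cite{FGM}, or the complex sign vectors of all points of the ambient space
\cite{BZ}. The complex matroids of \cite{AD} record the exact arguments of
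determinants, which are continuous parameters.

In this paper we show that orderings suffice for all complex arrangements. Fix
$\nu\ge1$ and consider the real linear functions
$$
r_m(z)=\re\,(e^{-i\pi m/\nu}z),\qquad m=0,\dots,\nu-1 .
$$
For each $m$, order the edges at $v_p$ by the values $r_m(a_j)$, where
$p\in L_j$, and the edges at $v_L$ by the values $r_m(x_p)$, where $p\in L$.
Ties are allowed and are recorded as ties. The result is the {\it $\nu$-ordered
incidence graph} of $\sL$. When two such graphs are isomorphic, we label the
arrangements so that $L_j$ corresponds to $L'_j$, and $x_p$ to $x'_p$.

\begin{theorem}\label{thm:local}
Let $\sL$ and $\sL'$ be complex arrangements of $n$ lines with isomorphic
$\nu$-ordered incidence graphs.
\begin{description}
\item[(i)] If $\nu\ge6$, then $E_\sL$ and $E_{\sL'}$ are homotopy equivalent.
\item[(ii)] If $\nu\ge8\lceil\log_2n\rceil$, then $\sL$ and $\sL'$ are isotopic.
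\end{description}
\end{theorem}

For a real arrangement, Hironaka's ordered graph determines the $\nu$-ordered
graph for every $\nu$, so each part contains the real statement. In contrast
with Randell's isotopy theorem \cite{Ran}, no path of arrangements from $\sL$
to $\sL'$ is assumed. The lines bend during our isotopy.

At a line-vertex one compares only points on that line. If all points are
compared, the number of orderings drops to two, which is the least possible
(Proposition \ref{prop:sharp}).

\begin{theorem}\label{thm:global}
Let $\sL$ and $\sL'$ be complex line arrangements. Suppose that an isomorphism
$\Gamma_\sL\to\Gamma_{\sL'}$ preserves the orderings of the lines by $\re a_j$
and by $\im a_j$, and the orderings of all of $\sP$ by $\re x_p$ and by
$\im x_p$. Then $\sL$ and $\sL'$ are isotopic.
\end{theorem}

A model of the pair $(\C^2,\sL)$ can be built directly from these orderings
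(see Corollary \ref{cor:model}).

Hironaka's result comes from a description of $E_\sL$ by the boundary $M_\sL$
of a regular neighborhood $N_\sL$ of $\sL$. This is a graph manifold with one
piece $M_v$ for each vertex $v$ of $\Gamma_\sL$. Let $\alpha:M_\sL\to\sL$ be
the projection. Let $\sigma:\Gamma_\sL\to\sL$ send each $v_p$ to $p$ and the
edges at $v_L$ into $L$. Since lines are contractible, $\sigma$ is a homotopy
equivalence, and it is unique up to homotopy. The description in
\cite[Theorems 3 and 4]{Hir} extends as follows.

\begin{theorem}\label{thm:boundary}
For every complex line arrangement $\sL$ there is an embedding
$f:\Gamma_\sL\to M_\sL$ such that
\begin{description}
\item[(i)] $f(v)\in M_v$ for all $v$, and $\alpha\circ f$ is homotopic to
$\sigma$;
\item[(ii)] the inclusion $M_\sL\to E_\sL$ extends to a homotopy equivalence
from the mapping cone of $f$ to $E_\sL$, so that
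$E_\sL\simeq M_\sL/f(\Gamma_\sL)$.
\end{description}
If $\sL$ and $\sL'$ have isomorphic $\nu$-ordered incidence graphs with
$\nu\ge6$, then there are homotopy equivalences $\beta:M_\sL\to M_{\sL'}$ and
$E_\sL\to E_{\sL'}$ which commute with the inclusions up to homotopy, and
$\beta\circ f$ is homotopic to an embedding satisfying {\rm(i)} and {\rm(ii)}
for $\sL'$.
\end{theorem}

The existence of $f$ is close to the work of Florens, Guerville-Ball\'e and
Marco Buzunariz \cite{FGM}, who compute the inclusion on fundamental groups and
a model of $E_\sL$ from a braided wiring diagram. The main new point in Theorem
\ref{thm:boundary} is its last sentence. There is no conflict with the
obstruction in \cite[Section 4]{Hir}, which concerns exact lifts of a wiring
diagram. Our $f$ is a lift only up to homotopy, and we do not give a closed
formula for it.

Theorem \ref{thm:local}(i) follows from a statement in every dimension. Let
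$\ell_0,\dots,\ell_n$ and $\ell_0',\dots,\ell_n'$ be two families of nonzero
linear forms on $\C^r$, each spanning the dual space. For an $r$-tuple $B$ of
indices, let $\Delta_B$ and $\Delta'_B$ be the corresponding determinants.

\begin{theorem}\label{thm:minors}
Suppose that for every $B$ either $\Delta_B=\Delta'_B=0$ or
$\re\,(\Delta'_B\overline{\Delta_B})>0$. Then there are continuous maps
$\phi,\psi:\PP^{r-1}\to\PP^{r-1}$ with
$$
\phi^{-1}\{\ell_j'=0\}=\{\ell_j=0\},\qquad \psi^{-1}\{\ell_j=0\}=\{\ell_j'=0\}
$$
for all $j$. The maps $\psi\phi$ and $\phi\psi$ are homotopic to the identity,
by homotopies during which no point enters or leaves a hyperplane of the
respective arrangement. In particular the two complements are homotopy
equivalent.
\end{theorem}

Theorem \ref{thm:global} and Theorem \ref{thm:local}(ii) are proved in Section
2, Theorem \ref{thm:minors} and Theorem \ref{thm:local}(i) in Section 3, and
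Theorem \ref{thm:boundary} in Section 4. In Section 5 we show that Theorems
\ref{thm:global} and \ref{thm:minors} are sharp. We do not know whether Theorem
\ref{thm:local} holds with $\nu=2$.

\section{Ordered graphs and isotopy}

In this section we regard the lines as graphs of functions of $x$, and we
deform these functions without changing the way they meet.

\heading{Notation.}
Write $a_{jk}=a_j-a_k$, and similarly $b_{jk}$ and $y_{jk}$. If $L_j$ and $L_k$
meet at $p$, write $x_{jk}=x_{kj}=x_p$. Then
$$
(a_jx+b_j)-(a_kx+b_k)=a_{jk}(x-x_{jk}).
$$
Let $\Delta_{jkl}$ be the determinant with rows $(1,a_j,b_j)$, $(1,a_k,b_k)$
and $(1,a_l,b_l)$. If $L_l$ meets both $L_j$ and $L_k$, then
$b_{jl}=-a_{jl}x_{lj}$ and $b_{kl}=-a_{kl}x_{kl}$. Hence
\begin{align}
\Delta_{jkl}&=a_{kl}\,a_{lj}\,(x_{kl}-x_{lj}),\label{eq:minor}\\
b_{jk}&=a_{jl}\,(x_{kl}-x_{lj})\qquad\mbox{if $L_j$ and $L_k$ are parallel.}
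\label{eq:parallel}
\end{align}
Arguments are taken in $(-\pi,\pi]$, and a bound on $|\arg z|$ includes the
assertion that $z\ne0$.

\begin{lemma}\label{lem:angles}
Let $\sL$ and $\sL'$ have isomorphic $\nu$-ordered incidence graphs, $\nu\ge2$.
Then there is an $\epsilon<\pi/\nu$ such that
\begin{equation}\label{eq:angles}
\Big|\arg\frac{a'_{jk}}{a_{jk}}\Big|<\epsilon,\qquad
\Big|\arg\frac{x'_p-x'_q}{x_p-x_q}\Big|<\epsilon
\end{equation}
for all non-parallel $L_j,L_k$ and all distinct $p,q\in\sP$ on a common line
of $\sL$.
\end{lemma}

\heading{Proof.}
The kernels of the $r_m$ divide $\C\setminus\{0\}$ into rays and open sectors
of angle $\pi/\nu$. The signs of the $r_m(z)$ determine the ray or sector that
contains $z$. So each of these finitely many arguments is less than $\pi/\nu$
in absolute value. \qed

\heading{Moving graphs.}
The next lemma turns a deformation of functions into an ambient isotopy. The
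formula in its proof is McShane's extension of a Lipschitz function.

\begin{lemma}\label{lem:flow}
Let $y_1,\dots,y_n:\C\times[0,1]\to\C$ be continuous functions of $(x,t)$ with
continuous $t$-derivatives $\dot y_j$. Suppose that
\begin{equation}\label{eq:lip}
|\dot y_{jk}(x,t)|\le K(x)\,|y_{jk}(x,t)|
\end{equation}
for all $j,k$, where $K$ is locally bounded. Then there is an isotopy of $\C^2$
which preserves $x$ and at time $t$ carries the graph of $y_j(\cdot,0)$ onto
the graph of $y_j(\cdot,t)$, for all $j$.
\end{lemma}

\heading{Proof.}
Enlarge $K$ so that it is continuous and positive, and set
$$
V(x,t,y)=\min_j\big(\re\dot y_j+K|y-y_j|\big)
+i\,\min_j\big(\im\dot y_j+K|y-y_j|\big).
$$
This function is continuous, and it is $2K(x)$-Lipschitz in $y$. By
(\ref{eq:lip}) it equals $\dot y_j$ at $y=y_j$. The equation $dy/dt=V(x,t,y)$
has unique solutions on all of $[0,1]$, forwards and backwards, and they depend
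continuously on $x$ and on the initial value. Its flow is the required isotopy.
\qed

\heading{Proof of Theorem \ref{thm:global}.}
By hypothesis there are increasing piecewise linear homeomorphisms $h_1,h_2$ of
the real line, with finitely many pieces, such that
$$
h(x)=h_1(\re x)+i\,h_2(\im x)
$$
sends each $x_p$ to $x'_p$. For $x\ne\xi$ the numbers $x-\xi$ and $h(x)-h(\xi)$
lie in a common closed quadrant. The ratio of their moduli lies between two
positive constants. Put
$$
y_j(x,t)=(1-t)(a_jx+b_j)+t\,(a'_jh(x)+b'_j).
$$
If $L_j$ meets $L_k$, then $y_{jk}(x_{jk},t)=0$ for all $t$. In all other cases
$$
y_{jk}(x,t)=(1-t+t\rho)\,y_{jk}(x,0),\qquad
\dot y_{jk}(x,t)=(\rho-1)\,y_{jk}(x,0),
$$
where
$$
\rho=\frac{a'_{jk}}{a_{jk}}\cdot\frac{h(x)-h(x_{jk})}{x-x_{jk}}
$$
if the lines meet, and $\rho=b'_{jk}/b_{jk}$ if they are parallel. Apply Lemma
\ref{lem:angles} with $\nu=2$, together with (\ref{eq:parallel}) in the
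parallel case. It gives $|\arg\rho|\le\epsilon+\pi/2<\pi$. Thus $\rho$ stays in
a compact subset of $\C\setminus(-\infty,0]$. So $|1-t+t\rho|$ is bounded away
from zero, and (\ref{eq:lip}) holds with a constant $K$.

Lemma \ref{lem:flow} now carries each $L_j$ to the graph of $a_j'h(x)+b'_j$.
The isotopy $(x,y)\mapsto((1-t)x+th(x),y)$ carries that graph to $L_j'$. \qed

\heading{A model built from the orderings.}
Multiply $y$ by $e^{i\eta}$ with $\eta>0$ small, so that every nonzero $a_{jk}$
lies in an open quadrant. The orderings of Theorem \ref{thm:global} determine
these quadrants. Take a rectangle with horizontal and vertical sides that
contains all the $x_p$ in its interior. Cut it into closed cells by the
horizontal and vertical lines through the $x_p$. The orderings determine this
grid up to homeomorphism.

Let $R$ be a cell and suppose that $L_j$ meets $L_k$. Multiply the open
quadrant containing $a_{jk}$ by the closed quadrant containing $R-x_{jk}$, and
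remove $0$. The result is an open half-plane $H_{jk}(R)$ bounded by a
coordinate axis. For parallel lines, (\ref{eq:parallel}) gives in the same way
a half-plane $H_{jk}(R)=-H_{kj}(R)$ which contains $b_{jk}$ and does not depend
on $R$.

At each vertex $\xi$ of the grid choose numbers $Y_1(\xi),\dots,Y_n(\xi)$ such
that $Y_j=Y_k$ if $\xi=x_{jk}$, and otherwise $Y_j-Y_k\in H_{jk}(R)$ for every
cell $R$ containing $\xi$. These conditions are order relations among the real
parts and among the imaginary parts, so they are solved by sorting. They are
consistent, since the numbers $a_j\xi+b_j$ satisfy them. Extend the $Y_j$
bilinearly over each cell. Outside the rectangle, give them their values at the
nearest point of the rectangle.

\begin{corollary}\label{cor:model}
An isotopy of $\C^2$ carries each $L_j$ onto the graph of $Y_j$.
\end{corollary}

\heading{Proof.}
On a cell $R$ both $Y_j-Y_k$ and $a_{jk}x+b_{jk}$ take values in $H_{jk}(R)$,
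except at $x_{jk}$, where both vanish. The same holds at exterior points whose
nearest point lies in $R$. Near $x_{jk}$ both functions are $O(|x-x_{jk}|)$,
and their distance from the boundary of $H_{jk}(R)$ is at least a positive
constant times $|x-x_{jk}|$. So the linear interpolation between $a_jx+b_j$ and
$Y_j$ satisfies (\ref{eq:lip}). \qed

\heading{Moving the intersection points.}
For the rest of this section assume the hypothesis of Theorem
\ref{thm:local}(ii), and put $d=\lceil\log_2n\rceil\ge1$. We use only the
inequalities (\ref{eq:angles}), in which now
\begin{equation}\label{eq:small}
2d\epsilon<\pi/4 .
\end{equation}
Points on different lines need not be ordered alike in $\sL$ and $\sL'$, so the
map $h$ is no longer available. Instead we move the points $x_p$ and construct
the graphs one fiber at a time.

The inequalities (\ref{eq:angles}) survive a small change of coordinates
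$x\mapsto x+\eta y$. We may therefore assume that the $x_p$ are distinct and
that the $x'_p$ are distinct. Perturb the paths $(1-t)x_p+tx'_p$ slightly,
keeping their ends fixed. This gives smooth paths $x_p(t)$ which are distinct
at each time $t$ and satisfy
\begin{equation}\label{eq:paths}
\Big|\arg\frac{x_p(t)-x_q(t)}{x_p-x_q}\Big|<\epsilon
\end{equation}
for distinct $p,q$ on a common line. The curve $x=x_p(t)$ in $\C\times[0,1]$
is the {\it strand} of $p$. For $j\ne k$ define
$$
w_{jk}(x,t)=\begin{cases}
a_{jk}\,(x-x_{jk}(t))&\mbox{if $L_j$ meets $L_k$,}\\
b_{jk}&\mbox{if $L_j$ and $L_k$ are parallel.}
\end{cases}
$$
Then $w_{kj}=-w_{jk}$. The $w_{jk}$ need not be the differences of $n$
functions, but each triple of them satisfies almost the same relation as
differences do.

\begin{lemma}\label{lem:triangle}
For distinct $j,k,l$ and any $(x,t)$ there are $\kappa_1,\kappa_2,\kappa_3$
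with $|\arg\kappa_s|<\epsilon$ and
$$
\kappa_1w_{jk}+\kappa_2w_{kl}+\kappa_3w_{lj}=0 .
$$
\end{lemma}

\heading{Proof.}
If the three lines are concurrent or all parallel, take all $\kappa_s=1$.
Otherwise permute the indices cyclically so that $L_l$ meets the other two, and
put
$$
\kappa_1=\frac{x_{kl}(t)-x_{lj}(t)}{x_{kl}-x_{lj}} .
$$
Both points lie on $L_l$, so $|\arg\kappa_1|<\epsilon$ by (\ref{eq:paths}).

If $L_j$ and $L_k$ are parallel, then (\ref{eq:parallel}) gives
$$
w_{kl}+w_{lj}=a_{lj}(x_{kl}(t)-x_{lj}(t))=-\kappa_1w_{jk},
$$
and we take $\kappa_2=\kappa_3=1$. If no two of the lines are parallel, define
$\kappa_2$ and $\kappa_3$ by cyclic permutation. By (\ref{eq:minor}), the
nonzero number
$$
c=\frac{x_{kl}-x_{lj}}{a_{jk}}=\frac{\Delta_{jkl}}{a_{jk}a_{kl}a_{lj}}
$$
is invariant under cyclic permutation. With $A=x_{jk}(t)$, $B=x_{kl}(t)$ and
$C=x_{lj}(t)$, the sum in the lemma, multiplied by $c$, equals
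$$
(B-C)(x-A)+(C-A)(x-B)+(A-B)(x-C)=0 .
$$
\qed

\heading{Convex sets of configurations.}
Let $Z(x,t)$ be the set of $(y_1,\dots,y_n)\in\C^n$ such that, for all $j\neq k$
and for $u=1$ and $u=i$,
\begin{description}
\item[(a)] $y_{jk}=0$ if $w_{jk}(x,t)=0$;
\item[(b)] $\re\,(y_{jk}/u)>0$ if $|\arg(w_{jk}(x,t)/u)|\le\pi/4$.
\end{description}
This set is convex. Every nonzero number is within $\pi/4$ in argument of one
of $\pm1,\pm i$. So on $Z(x,t)$ we have $y_{jk}=0$ exactly when $w_{jk}=0$.
Convex sets of configurations cut out by two partial orders are familiar from
the complete graph operads \cite{BFV} and from the computation of braids
\cite{GL}.

\begin{lemma}\label{lem:nonempty}
The set $Z(x,t)$ is nonempty for all $(x,t)$.
\end{lemma}

\heading{Proof.}
We first claim that if $j_0,\dots,j_m$ are distinct and $1\le m\le2^e$, then
\begin{equation}\label{eq:chain}
w_{j_0j_m}=\sum_{s=1}^m\lambda_s\,w_{j_{s-1}j_s}
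\qquad\mbox{with}\quad|\arg\lambda_s|\le2e\epsilon .
\end{equation}
This is trivial for $m=1$. For $m>1$ let $k=j_{\lceil m/2\rceil}$. By Lemma
\ref{lem:triangle}, $w_{j_0j_m}$ is a combination of $w_{j_0k}$ and $w_{kj_m}$
whose coefficients have arguments less than $2\epsilon$ in absolute value. Both
halves of the sequence have length at most $2^{e-1}$, and the claim follows by
induction on $e$.

Fix $u\in\{1,i\}$. Draw an arrow $j\to k$ if $w_{jk}=0$ or
$|\arg(w_{jk}/u)|\le\pi/4$, and call it {\it strict} in the second case.
Consider a directed cycle $j_0\to\dots\to j_m\to j_0$ with distinct vertices.
By (\ref{eq:chain}) with $e=d$,
$$
w_{j_mj_0}+\sum_{s=1}^m\lambda_s\,w_{j_{s-1}j_s}=0 .
$$
After division by $u$, every nonzero term has positive real part, by
(\ref{eq:small}). Hence no such cycle contains a strict arrow.

Let $n_u(j)$ be the number of vertices that can be reached from $j$ along
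arrows, counting $j$ itself. If $w_{jk}=0$, there are arrows in both
directions, so $n_u(j)=n_u(k)$. If $j\to k$ is strict, then $j$ cannot be
reached from $k$, so $n_u(j)>n_u(k)$. Thus $y_j=n_1(j)+i\,n_i(j)$ defines a
point of $Z(x,t)$. \qed

\begin{lemma}\label{lem:section}
There is a smooth map $y:\C\times[0,1]\to\C^n$ with $y(x,t)\in Z(x,t)$, such
that $y_{jk}=w_{jk}$ near the strand of $L_j\cap L_k$ whenever these lines
meet.
\end{lemma}

\heading{Proof.}
Fix $(x_0,t_0)$ and choose $y^0\in Z(x_0,t_0)$. If $(x_0,t_0)$ is on no strand,
take the constant map $y^0$. If it is on the strand of $p$, take
$$
y_j=y^0_j+a_j(x-x_p(t))\quad\mbox{if }p\in L_j,\qquad
y_j=y^0_j\quad\mbox{otherwise.}
$$
For two lines through $p$ this gives $y_{jk}=w_{jk}$, which satisfies (a) and
(b). For every other pair, $w_{jk}(x_0,t_0)\ne0$. The hypothesis in (b) is then
a closed condition near $(x_0,t_0)$, so any inequality imposed at a nearby
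point is also imposed at $(x_0,t_0)$. These inequalities are strict. Hence our
map takes values in $Z(x,t)$ on a neighborhood of $(x_0,t_0)$.

Shrink this neighborhood until it misses every strand not passing through
$(x_0,t_0)$. Combine the local maps by a locally finite smooth partition of
unity. The result lies in $Z(x,t)$ by convexity. Near a strand, only the local
maps centered on that strand contribute, which gives the last assertion. \qed

\heading{Proof of Theorem \ref{thm:local}(ii).}
The configuration $(a_jx+b_j)$ has differences $w_{jk}(x,0)$, so it lies in
$Z(x,0)$. By (\ref{eq:parallel}) and (\ref{eq:angles}), the differences of the
configuration $(a'_jx+b'_j)$ are the $w_{jk}(x,1)$ multiplied by constants
whose arguments are less than $2\epsilon<\pi/4$ in absolute value. So it lies
in $Z(x,1)$.

Choose a smooth isotopy $g_t$ of $\C$, starting at the identity, with
$g_t(x)=x-x_p+x_p(t)$ near each $x_p$. Let $y$ be as in Lemma
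\ref{lem:section}, and consider the three families
\begin{gather*}
(1-t)(a_jx+b_j)+t\,y_j(x,0),\qquad y_j(g_t(x),t),\\
(1-t)\,y_j(x,1)+t\,(a'_jx+b'_j).
\end{gather*}
In the first two, the difference of the $j$th and $k$th functions vanishes only
at $x_{jk}$, and near that point it does not depend on $t$. In the third it
vanishes only at $x'_{jk}$, and near that point it is
$$
((1-t)a_{jk}+ta'_{jk})\,(x-x'_{jk}),
$$
where the first factor is never zero. For parallel lines the differences vanish
nowhere. So each family satisfies (\ref{eq:lip}).

Apply Lemma \ref{lem:flow} to the first family and then to the second. Next
apply the isotopy $(x,y)\mapsto(g_t(x),y)$, which brings us to the graphs of
the $y_j(\cdot,1)$. Finally apply Lemma \ref{lem:flow} to the third family. The
composite carries each $L_j$ onto $L'_j$, with its orientation. \qed

\section{Minors and homotopy type}

In this section we compare two complements point by point, which avoids any
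dependence on $n$. Assume the hypothesis of Theorem \ref{thm:minors}. The same
determinants vanish for the two families, so corresponding subfamilies have the
same rank.

\heading{A convex relation.}
For $z\in\C^r\setminus\{0\}$, let $W(z)$ be the set of $z'\in\C^r$ such that
$$
\ell'_j(z')=0\ \mbox{ if }\ell_j(z)=0,\qquad
\re\big(\ell'_j(z')\overline{\ell_j(z)}\big)>0\ \mbox{ if }\ell_j(z)\ne0 .
$$
This set is convex and does not contain $0$. Moreover
$W(\lambda z)=\lambda W(z)$ for $\lambda\in\C\setminus\{0\}$. The use of the
Cauchy--Binet formula in the next lemma is modeled on the sign conditions for
real matrices in \cite{MFR}.

\begin{lemma}\label{lem:CB}
The set $W(z)$ is nonempty.
\end{lemma}

\heading{Proof.}
Let $J=\{j:\ell_j(z)=0\}$ and $X'=\bigcap_{j\in J}\ker\ell'_j$. Gordan's
theorem says that finitely many real linear functions either are all positive
at some point, or satisfy a nontrivial linear relation with nonnegative
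coefficients. So if $W(z)$ is empty, there are a nonempty set $S$ disjoint from
$J$ and numbers $c_j>0$, $j\in S$, such that the real part of
\begin{equation}\label{eq:gordan}
\sum_{j\in S}c_j\,\overline{\ell_j(z)}\,\ell'_j
\end{equation}
vanishes on $X'$. Since $X'$ is a complex subspace, the form (\ref{eq:gordan})
itself vanishes on $X'$.

Choose $I\subset J$ indexing a basis for the span of the $\ell_j$ with
$j\in J$. Extend it by $T_0\subset S$ to a basis for the span of the $\ell_j$
with $j\in J\cup S$, and then by a set $I_1$ to a basis for all linear forms.
The same sets index bases for the primed forms. Put
$$
Y=\bigcap_{j\in I\cup I_1}\ker\ell_j,\qquad
Y'=\bigcap_{j\in I\cup I_1}\ker\ell'_j\subset X'.
$$
The forms indexed by $T_0$ are coordinates on $Y$ and on $Y'$. Let $w\in Y$
satisfy $\ell_j(w)=\ell_j(z)$ for $j\in T_0$. The same equation holds for
$j\in I$, and therefore for all $j\in S$. Thus $w\ne0$, and $w$ lies in the
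left kernel of the pairing
$$
\langle v,v'\rangle=\sum_{j\in S}c_j\,\overline{\ell_j(v)}\,\ell'_j(v'),
\qquad v\in Y,\ v'\in Y'.
$$

For $T\subset S$ with $|T|=|T_0|$, the determinant of the forms $\ell_j|_Y$,
$j\in T$, is $\Delta_{(I,T,I_1)}/\Delta_{(I,T_0,I_1)}$, and likewise on $Y'$.
By the Cauchy--Binet formula, the determinant of the pairing is a nonzero
multiple of
$$
\sum_{T}\Big(\prod_{j\in T}c_j\Big)\,
\overline{\Delta_{(I,T,I_1)}}\;\Delta'_{(I,T,I_1)} .
$$
Each term is zero or has positive real part, and the term $T=T_0$ is not zero.
So the pairing is nondegenerate, a contradiction. \qed

\heading{Proof of Theorem \ref{thm:minors}.}
Let $z'\in W(z)$. If $w$ is near $z$, then
$\re(\ell'_j(z')\overline{\ell_j(w)})>0$ for all $j$ with $\ell_j(z)\ne0$.
Choose $w'\in W(w)$ by Lemma \ref{lem:CB}. Then $z'+\delta w'\in W(w)$ for all
small $\delta>0$, so $z'$ lies in the closure of $W(w)$. Hence $W$ is lower
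semicontinuous.

By Michael's theorem \cite[Theorem $3.1'''$]{Mic}, a lower semicontinuous map
from a metric space to the nonempty convex subsets of a finite dimensional
vector space has a continuous selection. The subsets need not be closed. Let
$\phi_0$ be a selection of $W$ on the unit sphere, and put
$$
\phi(z)=\frac{|z|}{2\pi}\int_0^{2\pi}e^{-i\theta}\,
\phi_0(e^{i\theta}z/|z|)\,d\theta .
$$
Then $\phi(z)\in W(z)$ and $\phi(\lambda z)=\lambda\phi(z)$. Construct $\psi$
in the same way, with the two families exchanged.

If $\ell_j(z)=0$, then $\ell_j(\psi\phi(z))=0$. Otherwise
$$
\frac{\ell_j(\psi\phi(z))}{\ell_j(z)}=
\frac{\ell_j(\psi\phi(z))}{\ell'_j(\phi(z))}\cdot
\frac{\ell'_j(\phi(z))}{\ell_j(z)}
$$
is a product of two numbers with positive real part, so it does not lie in
$(-\infty,0]$. Therefore the forms that vanish at $(1-t)z+t\psi\phi(z)$ are
exactly those that vanish at $z$, for $0\le t\le1$. In particular this point is
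not zero. The same argument applies to $\phi\psi$. All these maps commute with
scalars, so they descend to $\PP^{r-1}$. \qed

\heading{Proof of Theorem \ref{thm:local}(i).}
On $\C^3$, with coordinates $(y,x,u)$, take $\ell_0=u$ and
$\ell_j=y-a_jx-b_ju$, and likewise for $\sL'$. Up to sign, the determinants are
the $a_{jk}$ and the $\Delta_{jkl}$. The incidence graph determines which of
them vanish. If $\Delta_{jkl}\ne0$, then one of the three lines meets the other
two, so (\ref{eq:minor}) applies. By Lemma \ref{lem:angles}, every nonzero
determinant satisfies
$$
|\arg(\Delta'_B/\Delta_B)|<3\pi/\nu\le\pi/2 .
$$
Now apply Theorem \ref{thm:minors}. Its maps and homotopies restrict to
$\C^2=\{u\ne0\}$, and further to $E_\sL$ and $E_{\sL'}$. \qed

\section{Boundary manifolds}

The regular neighborhood $N_\sL$ is the mapping cylinder of $\alpha$, and
$M_\sL$ is a deformation retract of $U_\sL=N_\sL\setminus\sL$. We work with
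$U_\sL$. As in \cite{FGM}, we use cycles of the arrangement which all pass
through one fixed line.

\begin{lemma}\label{lem:cells}
There is a map $g$ from a wedge of circles to $U_\sL$ which is a homotopy
equivalence as a map to $N_\sL$, and such that the inclusion $U_\sL\to E_\sL$
extends to a homotopy equivalence from the mapping cone of $g$.
\end{lemma}

\heading{Proof.}
For this proof only, choose coordinates in which $L_1$ is the vertical line
$x=0$. Let $c_0=0,c_1,\dots,c_s$ be the distinct $x$-coordinates of the points
of $\sP$. Every vertical line of $\sL$ lies over some $c_k$. If $x=c_k$ is a
line of $\sL$, put $\Omega_k=\C$. Otherwise let $\Omega_k$ be a union of small
disjoint closed disks around the $y$-coordinates of the points of $\sP$ over
$c_k$. Let $D_k$ be a much smaller closed disk around $c_k$, and put
$R_k=D_k\times\Omega_k$.

We take $N_\sL$ to be the union of the $R_k$ and of thin tubes
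$|y-a_jx-b_j|\le\delta$ around the non-vertical lines. Outside the interiors of
the $D_k$ the tubes are disjoint. Over $D_k$, each tube either lies in
$D_k\times\operatorname{int}\Omega_k$, or misses $R_k$ and all other tubes.

For $k\ge1$ join $\partial D_0$ to a point $d_k\in\partial D_k$ by an arc
$\gamma_k$. Choose the arcs disjoint, with interiors missing all the disks. Let
$F_k$ be the fiber of $R_k\setminus\sL$ over $d_k$, and let $C_k\subset F_k$ be
its intersection with the tubes. Thus $C_k$ is a union of disjoint punctured
disks. Trivialize the projection over $\gamma_k$, compatibly with the lines and
tubes, and put
\begin{align*}
U_0&=\bigcup_{k\ge0}(R_k\setminus\sL)\ \cup\ \bigcup_{k\ge1}(C_k\times\gamma_k),\\
E_0&=\bigcup_{k\ge0}(R_k\setminus\sL)\ \cup\ \bigcup_{k\ge1}(F_k\times\gamma_k).
\end{align*}

The inclusions $U_0\subset U_\sL$ and $E_0\subset E_\sL$ are homotopy
equivalences. To see this, first lift a deformation retraction of $\C$ onto the
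union of the disks and arcs. What remains to be removed over $D_k\cup\gamma_k$
is a trivial bundle over that contractible set. It retracts onto the union of
its frontier and its fiber over the point $\gamma_k\cap D_0$. This fiber lies
in $R_0$, because $\Omega_0=\C$.

Each component of $F_k$ is a punctured disk or plane. In it, join the
components of $C_k$ in a chain by disjoint arcs $\tau$. Then $F_k$ deformation
retracts onto the union of $C_k$ and these arcs. So $E_0$ deformation retracts
onto the union of $U_0$ and the squares $\tau\times\gamma_k$. The boundary of
each square lies in $U_0$: two sides are in tubes, one is in $R_k$, and one is
in $R_0$. Thus $E_\sL$ is obtained from $U_\sL$, up to homotopy equivalence, by
attaching 2-cells along these boundaries. Join them to a base point by paths in
$R_0\setminus\sL$, and let $g$ be the resulting map of a wedge of circles.

The same retractions show that $N_\sL$ is homotopy equivalent to the following
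graph. It has a vertex for $R_0$ and a vertex for each component of each $R_k$,
$k\ge1$. The vertex of such a component is joined to that of $R_0$ by one edge
for each non-vertical line through the component. The chain of arcs orders
these parallel edges, and the boundaries of the squares are the circuits formed
by consecutive edges. These circuits are a free basis of the fundamental group.
Hence $g$ is a homotopy equivalence to $N_\sL$. \qed

\begin{lemma}\label{lem:transfer}
The map $\phi:\C^2\to\C^2$ from the proof of Theorem \ref{thm:local}(i)
restricts, for a sufficiently small regular neighborhood of $\sL$, to a
homotopy equivalence $U_\sL\to U_{\sL'}$.
\end{lemma}

\heading{Proof.}
Every neighborhood of $\sL$ contains a regular neighborhood, obtained by
shortening the segments of the mapping cylinder. An inclusion between two of
these is a homotopy equivalence after $\sL$ is removed. The same holds for
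$\sL'$.

Starting from $N_4=N_{\sL'}$, choose in turn such neighborhoods $N_3$ of $\sL$,
$N_2$ of $\sL'$ and $N_1$ of $\sL$, so that we have maps
$$
N_1\setminus\sL\ \stackrel{\phi}{\longrightarrow}\
N_2\setminus\sL'\ \stackrel{\psi}{\longrightarrow}\
N_3\setminus\sL\ \stackrel{\phi}{\longrightarrow}\ N_4\setminus\sL' .
$$
Choose them so small that the homotopies of Theorem \ref{thm:minors} keep $N_2$
inside $N_4$ and $N_1$ inside $N_3$. Then both composites of consecutive arrows
are homotopic to inclusions, so they are homotopy equivalences. The middle
arrow therefore has a left and a right homotopy inverse. It follows that all
three arrows are homotopy equivalences. \qed

\heading{Proof of Theorem \ref{thm:boundary}.}
Both $g$ and $\sigma$ are homotopy equivalences to $N_\sL$. So there is a
homotopy equivalence $\chi$ from $\Gamma_\sL$ to the wedge of circles with
$g\chi\simeq\sigma$ in $N_\sL$. The mapping cones of $g$ and $g\chi$ are
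homotopy equivalent relative to $U_\sL$. Push $g\chi$ into $M_\sL$. Since
$M_\sL$ is a connected 3-manifold, a further homotopy gives a piecewise linear
embedding $f$ with $f(v)\in M_v$. This proves (i) and (ii), because the mapping
cone of such an embedding is homotopy equivalent to the quotient.

For the last assertion, let $\beta$ be the homotopy equivalence induced by
$\phi$ in Lemma \ref{lem:transfer}. By construction it agrees up to homotopy
with the restriction of the homotopy equivalence $\phi:E_\sL\to E_{\sL'}$. It
induces a homotopy equivalence between the mapping cones of $f$ and $\beta f$,
so (ii) passes to $\sL'$. Finally, $\phi$ sends each line and each intersection
point of $\sL$ into the corresponding one of $\sL'$. Hence
$\beta f\simeq\phi\sigma\simeq\sigma'$ in $N_{\sL'}$, where $\sigma'$ is the
map $\sigma$ for $\sL'$. As before, $\beta f$ can be moved to an embedding
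satisfying (i). \qed

\section{Fewer orderings}

Artal Bartolo, Guerville-Ball\'e and Viu-Sos \cite{AGV} exhibit two real
arrangements of 13 lines in $\PP^2$ which have the same incidences, and whose
complements have non-isomorphic fundamental groups. This pair marks the limits
of two of our theorems.

\begin{proposition}\label{prop:sharp}
The incidence graph, together with the orderings of all lines by $\re a_j$ and
of all points by $\re x_p$, does not determine $\pi_1(E_\sL)$. Theorem
\ref{thm:minors} becomes false if one assumes only that the same determinants
vanish and that $\re\,(\Delta'_B\overline{\Delta_B})\ge0$.
\end{proposition}

\heading{Proof.}
Send corresponding lines of the pair to infinity, and choose real coordinates
in which no line is vertical. Replace $x$ by $ix$. All the $a_j$ and $x_p$
become purely imaginary. The orderings by real part then consist entirely of
ties, so they agree for the two arrangements.

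For the second statement, take real forms for both arrangements and multiply
each $\ell'_j$ by $e^{i\pi/6}$. Every $\Delta'_B\overline{\Delta_B}$ is then
purely imaginary. \qed

One ordering also fails to determine the isotopy class in generic coordinates.
An arrangement and its complex conjugate always have the same orderings by real
part. For the MacLane arrangement, no isomorphism between the two fundamental
groups matches the homology classes of corresponding oriented meridians
\cite{Ryb}. So the two are not isotopic in our sense.

\heading{The remaining gap.}
By Theorem \ref{thm:local} and Proposition \ref{prop:sharp}, the least $\nu$
for which the $\nu$-ordered incidence graph always determines the homotopy type
of $E_\sL$ lies between $2$ and $6$. We have not determined it. Nor do we know
whether a value of $\nu$ independent of $n$ determines the isotopy class. The
logarithm enters our proof only through the repeated bisection in
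(\ref{eq:chain}).

\end{document}
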